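\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Exc}[1]{\mathrm{Exc}_{#1}}
\DeclareMathOperator{\Fun}{Fun}
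\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The thick subcategory theorem for excisive functors]{A short proof of the thick subcategory theorem for excisive functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Arone, Barthel, Heard and Sanders, of the thick tensor-ideals of compact $d$-excisive functors from finite spectra to spectra. The main point is a direct construction of functors whose derivatives have prescribed chromatic types. We build one functor for each height out of $v_n$-self maps, and the product rule shows that sums of pointwise powers of these functors realize every admissible type. Neither the Goodwillie--Burnside ring, nor genuine equivariant spectra, nor telescopic Tate vanishing is needed. We recover the $p$-local classification, the integral classification, and the Balmer spectrum.
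\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Goodwillie calculus \cite{Goo03} sorts functors by degree. The reduced functors of degree at most $d$ from finite spectra to spectra form a stable $\infty$-category $\Exc{d}(\Sp^c,\Sp)$, which is symmetric monoidal under Day convolution. An object $F$ of this category has derivatives $\partial_1F,\ldots,\partial_dF$, and these spectra do not determine it. Arone, Barthel, Heard and Sanders \cite{ABHS} showed that, when $F$ is compact, they do determine the thick tensor-ideal $\langle F\rangle$ that $F$ generates among compact objects. They also found exactly which chromatic types the derivatives can have.

To state their theorem, fix a prime $p$ and write $\tau_k(F)\in\Ninf=\{0,1,\ldots\}\cup\{\infty\}$ for the type of $\partial_kF$ at $p$. Let $s_p(k)$ be the sum of the digits of $k$ in base $p$, and for $k,l\ge1$ put
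\[
\delta_p(k,l)\coloneqq
\begin{cases}
0&\text{if }k=l;\\
1&\text{if }p-1\mid k-l>0\text{ and }l\ge s_p(k);\\
2&\text{if }p-1\mid k-l>0\text{ and }l<s_p(k);\\
\infty&\text{otherwise.}
\end{cases}
\]

\begin{MainThm}[Arone--Barthel--Heard--Sanders]
Sending $F$ to the function $k\mapsto\tau_k(F)$ gives a bijection from the set of ideals $\langle F\rangle$, for compact $F\in\Exc{d}(\Sp^c,\Sp_{(p)})$, to the set of functions $f\colon\{1,\ldots,d\}\to\Ninf$ such that
\[
f(k)\le f(l)+\delta_p(k,l)\qquad\text{for all }k,l.
\]
\end{MainThm}

The purpose of this paper is to give a short proof of this theorem, together with its integral form (Theorem~\ref{thm:integral}) and the resulting description of the Balmer spectrum (Corollary~\ref{cor:spc}). No result of \cite{ABHS} is assumed. The case $d=1$ is due to Hopkins and Smith \cite{HS98}, and their work is an input here as it is in \cite{ABHS}.

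\subsection*{Further details}
The theorem has three parts: the type determines the ideal, the inequalities are necessary, and they are sufficient. The first part follows formally from the case $d=1$.

\begin{ThmAlpha}\label{thm:A}
Let $F,G\in\Exc{d}(\Sp^c,\Sp_{(p)})$ be compact. Then $G\in\langle F\rangle$ if and only if $\tau_k(G)\ge\tau_k(F)$ for all $k\le d$. The same holds in $\Exc{d}(\Sp^c,\Sp)$ when the inequalities are required at every prime.
\end{ThmAlpha}

For the other two parts we work in the category $\cat F$ of all reduced functors $\Sp^c\to\Sp$. Its compact objects realize the same types in degrees $\le d$ as the compact $d$-excisive functors do (Remark~\ref{rem:lift}).

\begin{ThmAlpha}\label{thm:B}
Every compact $F\in\cat F$ satisfies $\tau_k(F)\le\tau_l(F)+\delta_p(k,l)$ for all $k,l\ge1$.
\end{ThmAlpha}

This comes down to the existence of torsion points on a formal group. The third part is where our argument differs most from the original one. In its statement, $\otimes$ is the \emph{pointwise} smash product of functors.

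\begin{ThmAlpha}\label{thm:C}
Fix $d\ge1$. For each $0\le n<\infty$ there is a compact $F_n\in\cat F$ such that
\[
\tau_k(F_n^{\otimes l})\ge n+\delta_p(k,l)\qquad\text{for all }1\le k,l\le d,
\]
with equality when $k=l$. If $n\ge1$, the derivatives of $F_n^{\otimes l}$ vanish after localization at any prime other than $p$.
\end{ThmAlpha}

A function $f$ as in the Main Theorem is then realized by
\[
F_{f(1)}\oplus F_{f(2)}^{\otimes2}\oplus\cdots\oplus F_{f(d)}^{\otimes d},\qquad\text{where }F_\infty\coloneqq0.
\]

\subsection*{Outline of the proof of Theorem~\ref{thm:C}}
By the product rule, $\partial_k(F^{\otimes l})$ is a sum of terms $\partial_{k_1}F\otimes\cdots\otimes\partial_{k_l}F$ with $k_1+\cdots+k_l=k$. On the other hand, $\delta_p(k,l)\le1$ says exactly that $k$ is a sum of $l$ powers of $p$. This reduces the theorem to the case $l=1$, where there are two steps.

First, the functor $h(x)=\Sigma^\infty\Omega^\infty(x\otimes-)$ has derivatives $x^{\otimes k}$. A $v_n$-self map of $x$ acts on $x\otimes h(x)$ through either factor. The two actions agree on the $K(n)$-homology of $\partial_1$, while the second is null on every higher derivative. The cofiber of their difference therefore has type $n$ in degree $1$ and type at least $n+1$ in all other degrees.

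Second, suppose that $k$ is not a power of $p$. A transfer argument then provides a map which is invertible on the first layer of the Taylor tower and $p$-locally null on the $k$-th layer. Using it, we alter a map of compact functors so that it becomes zero on $\partial_1$ and remains a $K(n+1)$-equivalence on $\partial_k$. The cofiber supplies the gap of size two.

\subsection*{Relation to earlier work}
The proof in \cite{ABHS} follows the strategy of Balmer and Sanders \cite{BS17}. It first finds the prime ideals. It then restricts their inclusions by computing the endomorphism ring of the unit and its Zariski spectrum. Next it identifies the derivatives of a Tate construction with generalized Tate constructions for products of symmetric groups, and computes their heights from Kuhn's telescopic Tate vanishing theorem \cite{Kuh04} and the blueshift theorem of \cite{BHN19}. An induction on $d$ finishes the argument. We use none of these computations and neither of these two theorems. We do use the periodicity theorem, on which Kuhn's theorem also rests. The further results of \cite{ABHS}, such as the description of the Goodwillie--Burnside ring, are not reproved here.

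Several of our ideas are borrowed. The framework is that of \cite{ABHS}, which builds on \cite{Chi21}. So are the reading of $\delta_p$ in terms of sums of powers of $p$, the use of a cyclic group with $l$ orbits, and the use of a transfer away from powers of $p$. Lemma~\ref{lem:telescope} is the standard argument by which thick subcategory theorems are deduced from nilpotence theorems \cite{HS98,Bal18}. The summand used in Proposition~\ref{prop:step} is a variant of one found by Arone and Ching \cite[Proposition~5.2]{AC15}. Lemma~\ref{lem:euler} is the known calculation behind chromatic Smith theory \cite{HSa96,HKR00,BHN19}; the closest treatment is that of Balderrama and Kuhn \cite{BK24}. The product rule is well known: see \cite{Chi10} for the related chain rule and \cite{BB26} for a structured version. We include proofs of all of these. What appears to be new is the construction in Section~\ref{sec:realize}.

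For finite groups, examples of prescribed type have been obtained by Kuhn and Lloyd \cite{KL24} from idempotents in group rings of symmetric groups, and by Burklund, Hausmann, Levy and Meier \cite{BHLM26} by coning off self-maps provided by an equivariant periodicity theorem. The analogy with excisive functors is made precise in \cite{BHK26}. Our proof is independent of these works.

\subsection*{Frequently used notations}
\begin{itemize}
\item The smash product of spectra and the pointwise smash product of functors are written $\otimes$. Day convolution is written $\circledast$, and its unit is $\unit$. Duals are written $(-)^\vee$, mapping spaces $\Map$, and mapping spectra $\Hom$.
\item A \emph{tt-ideal} is a thick tensor-ideal of compact objects. A \emph{geometric functor} is a symmetric monoidal functor that preserves colimits.
\item All group actions are Borel actions, that is, objects of $\Sp^{B\Gamma}=\Fun(B\Gamma,\Sp)$.
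\item We write $[k]=\{1,\ldots,k\}$, and $1=p^0$ counts as a power of $p$.
\end{itemize}
The standard results that we quote are stated in paragraphs marked \emph{Recollection}.

\part{Categorical foundations}

\section{The tensor triangulated category of excisive functors}

We first show that the derivatives are monoidal and that compact excisive functors lift to $\cat F$.

\begin{Rec}[Day convolution]\label{rec:day}
Define $h\colon\Sp^c\to\cat F$ by $h(x)(y)=\Sigma^\infty\Omega^\infty(x\otimes y)$. The Yoneda lemma gives $\Hom(h(x),F)\simeq F(x^\vee)$, so the $h(x)$ are compact generators of $\cat F$. Day convolution makes $\cat F$ presentably symmetric monoidal and makes $h$ symmetric monoidal. In particular $\unit=h(\bbS)$, and the compact objects are exactly the dualizable ones.

If $\cat D$ is presentable and stable, restriction along $h$ identifies colimit-preserving functors $\cat F\to\cat D$ with reduced functors $\Sp^c\to\cat D$. If $\cat D$ is presentably symmetric monoidal, it also identifies geometric functors with reduced symmetric monoidal functors. This is the universal property of presheaves \cite[Sections~4.8.1 and~4.8.2]{HA}, after stabilizing and killing the constant functors. See also \cite[Section~2]{Chi21}.
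\end{Rec}

\begin{Rec}[Calculus]\label{rec:calc}
We use the following facts from \cite{Goo03}; see also \cite[Section~6.1]{HA}. For $F\in\cat F$, the cross-effects give a natural splitting
\begin{equation}\label{eq:cross}
F(y_1\oplus\cdots\oplus y_k)\simeq\bigoplus_{\varnothing\ne I\subseteq[k]}\cre_{|I|}F\bigl((y_i)_{i\in I}\bigr).
\end{equation}
Here $\cre_kF$ is reduced in each variable, and is the total cofiber of the cube $I\mapsto F(\bigoplus_{i\in I}y_i)$. The \emph{linearization} of a reduced functor $G$ is $\colim_r\Sigma^{-r}G\Sigma^r$, formed along the assembly maps $\Sigma G\to G\Sigma$. The derivative $\partial_kF\in\Sp^{B\Sigma_k}$ is obtained by linearizing $\cre_kF$ in each variable and evaluating at $(\bbS,\ldots,\bbS)$.

A functor is \emph{$d$-excisive} if it takes strongly cocartesian $(d+1)$-cubes to cartesian cubes. The inclusion $\Exc{d}(\Sp^c,\Sp)\subseteq\cat F$ has a left adjoint $P_d$, with $P_0=0$. The map $F\to P_dF$ is an equivalence on $\partial_k$ for $k\le d$, and $\partial_kP_dF=0$ for $k>d$. There are cofiber sequences, natural in $F$,
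\begin{equation}\label{eq:layer}
D_kF\to P_kF\to P_{k-1}F,\qquad D_kF(y)\simeq(\partial_kF\otimes y^{\otimes k})_{h\Sigma_k}.
\end{equation}
\end{Rec}

\begin{Lem}\label{lem:monoidal}
There is a natural $\Sigma_k$-equivariant equivalence $\partial_kh(x)\simeq x^{\otimes k}$, and $\partial_k\colon\cat F\to\Sp^{B\Sigma_k}$ is a geometric functor.
\end{Lem}

\begin{proof}
The functor $\Omega^\infty(x\otimes-)$ takes sums to products, and the total cofiber of the cube of partial products of $k$ pointed spaces is their smash product. Hence
\[
\cre_kh(x)(y_1,\ldots,y_k)\simeq\bigotimes_{i=1}^k\Sigma^\infty\Omega^\infty(x\otimes y_i).
\]
The counit exhibits the identity as the linearization of $\Sigma^\infty\Omega^\infty$, which gives the first claim. By its construction $\partial_k$ preserves colimits. It is therefore the extension, as in Recollection~\ref{rec:day}, of the reduced symmetric monoidal functor $x\mapsto x^{\otimes k}$.
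\end{proof}

In particular, the derivatives of a compact functor are finite spectra.

\begin{Rec}[Finite localizations]\label{rec:neeman}
Let $S$ be a set of compact objects in a compactly generated stable $\infty$-category. Its right orthogonal $S^\perp$ is closed under colimits, and the inclusion has a left adjoint $L$ which takes compact generators to compact generators. For every compact $F\in S^\perp$ there is a compact $\widetilde F$ with $L\widetilde F\simeq F\oplus\Sigma F$. This is the Neeman--Thomason localization theorem \cite[Theorem~2.1]{Nee92}; the last assertion follows from it by taking the cofiber of an idempotent.
\end{Rec}

\begin{Prop}\label{prop:category}
Let $\cat E$ be $\Exc{d}(\Sp^c,\Sp)$ or $\Exc{d}(\Sp^c,\Sp_{(p)})$, and let $L\colon\cat F\to\cat E$ be $P_d$ or $(P_d-)_{(p)}$ accordingly.
\begin{enumerate}
\item Day convolution descends along $L$ to $\cat E$. For $k\le d$, the functors $\partial_k$ from $\cat E$ to $\Sp^{B\Sigma_k}$, respectively $\Sp_{(p)}^{B\Sigma_k}$, are geometric and jointly conservative.
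\item The category $\cat E$ is compactly generated, its compact objects are its dualizable objects, and $L$ preserves compact objects.
\item If $F\in\cat E$ is compact, then $F\oplus\Sigma F\simeq L\widetilde F$ for some compact $\widetilde F\in\cat F$.
\end{enumerate}
\end{Prop}

\begin{proof}
For a strongly cocartesian $(d+1)$-cube $\cat X$ of finite spectra, the total cofiber of $h(\cat X^\vee)$ is compact and corepresents the total fiber of $F(\cat X)$. Thus $\cat E$ is the right orthogonal of these total cofibers, together with the objects $h(x)/q$ for primes $q\ne p$ in the $p$-local case. Recollection~\ref{rec:neeman} therefore applies, and gives~(c).

By \eqref{eq:layer}, $L$ inverts a map if and only if the (possibly $p$-localized) functors $\partial_1,\ldots,\partial_d$ do. By Lemma~\ref{lem:monoidal}, such maps are closed under Day convolution with any object. So $L$ is a symmetric monoidal localization \cite[Proposition~2.2.1.9]{HA} through which these functors factor. This proves~(a). Finally, the unit of $\cat E$ is compact and the compact generators $Lh(x)$ are dualizable, which gives~(b).
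\end{proof}

\begin{Rem}\label{rem:lift}
Replacing $F$ by $F\oplus\Sigma F$ does not change the types of its derivatives. Hence the compact objects of $\cat F$ and of $\cat E$ realize the same sequences $(\tau_1,\ldots,\tau_d)$. Note also that $P_{d-1}$, as a functor from $d$-excisive to $(d-1)$-excisive functors, is geometric, since both categories are symmetric monoidal localizations of $\cat F$.
\end{Rem}

\section{Assembly maps and pointwise products}

A reduced functor need not commute with suspension, but it still acts on maps of positive degree. Both results of this section come from one observation about this action.

\begin{Cons}\label{cons:graded}
Let $G\colon\Sp^c\to\cat D$ be a reduced functor to a stable $\infty$-category, and let $r\ge1$. Applying $\pi_r$ to the pointed map $\Map(x,y)\to\Map(Gx,Gy)$ assigns to each $v\colon\Sigma^rx\to y$ a homotopy class
\[
G\{v\}\colon\Sigma^rG(x)\to G(y).
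\]
The assembly map is $G\{\mathrm{id}_{\Sigma x}\}$. If $U$ is an exact functor on $\cat D$, then $(UG)\{v\}=U(G\{v\})$.
\end{Cons}

\begin{Lem}\label{lem:null}
Let $\cat D$ be presentably symmetric monoidal and stable, and let $G=G_1\otimes G_2$ be the pointwise product of two reduced functors $\Sp^c\to\cat D$. Then $G\{v\}=0$ for every $v\colon\Sigma^rx\to y$ with $r\ge1$.
\end{Lem}

\begin{proof}
The map $\Map(x,y)\to\Map(Gx,Gy)$ factors through
\[
\otimes\colon\Map(G_1x,G_1y)\times\Map(G_2x,G_2y)\to\Map(Gx,Gy).
\]
This is null on each of the two axes, and $\pi_r$ of a product is generated by the images of its axes.
\end{proof}

\begin{Prop}\label{prop:assembly}
Let $v\colon\Sigma^rx\to y$ be a map of finite spectra with $r\ge1$, and consider $h\{v\}\colon\Sigma^rh(x)\to h(y)$.
\begin{enumerate}
\item We have $\partial_1h\{v\}=v$. For $k\ge2$, the map of spectra underlying $\partial_kh\{v\}$ is null.
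\item If $k$ is not a power of $p$, the $p$-localization of $\partial_kh\{v\}$ is null in $\Sp_{(p)}^{B\Sigma_k}$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:monoidal}, $\partial_kh\{v\}=G\{v\}$ for the functor $G(x)=x^{\otimes k}$ to $\Sp^{B\Sigma_k}$. For $0<i<k$, the restriction of $G$ to $H=\Sigma_i\times\Sigma_{k-i}$ is the product $x^{\otimes i}\otimes x^{\otimes(k-i)}$. So $G\{v\}$ is $H$-equivariantly null by Lemma~\ref{lem:null}. This proves~(a).

For (b), let $i$ be the largest power of $p$ dividing $k$. Then $0<i<k$, and the index $\binom ki$ of $H$ is prime to $p$. By the transfer, $\pi_0A^{h\Sigma_k}\to\pi_0A^{hH}$ is injective for every $p$-local $A\in\Sp^{B\Sigma_k}$. Take $A$ to be the mapping spectrum from $\Sigma^rG(x)$ to $G(y)_{(p)}$.
\end{proof}

\begin{Prop}[Product rule]\label{prop:product}
For $F,G\in\cat F$ there is an equivalence of spectra
\[
\partial_k(F\otimes G)\simeq\bigoplus_{\varnothing\ne I\subsetneq[k]}\partial_{|I|}F\otimes\partial_{k-|I|}G.
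\]
If $F$ and $G$ are compact, so is $F\otimes G$.
\end{Prop}

\begin{proof}
By \eqref{eq:cross}, $\cre_k(F\otimes G)$ is the sum of the terms
\[
\cre_{|I|}F\bigl((y_i)_{i\in I}\bigr)\otimes\cre_{|J|}G\bigl((y_j)_{j\in J}\bigr)
\]
over nonempty $I,J$ with $I\cup J=[k]$. If $i\in I\cap J$, the linearization of this term in $y_i$ is a sequential colimit of null maps by Lemma~\ref{lem:null}, so it vanishes. If $I\cap J=\varnothing$, the two factors are linearized separately and contribute $\partial_{|I|}F\otimes\partial_{|J|}G$.

Since $\otimes$ is exact in each variable, it suffices to check compactness on generators. The stable splitting of a product of spaces makes $h(x)\otimes h(y)$ a summand of $h(x\oplus y)$.
\end{proof}

\part{The types of compact functors}

\section{Types determine tt-ideals}

\begin{Rec}[Finite spectra]\label{rec:chromatic}
The \emph{type} at $p$ of a finite or finite $p$-local spectrum $x$ is the least $n$ with $K(n)_*x\ne0$. It is $\infty$ exactly when $x_{(p)}=0$.
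\begin{enumerate}
\item We have $K(n)_*x=0$ if and only if $\type(x)>n$ \cite[Theorem~2.11]{Rav84}. With the K\"unneth formula this gives $\type(x\otimes y)=\max(\type x,\type y)$. Also $\type(x\oplus y)=\min(\type x,\type y)$.
\item In $\Sp^c_{(p)}$, we have $y\in\langle x\rangle$ if and only if $\type(y)\ge\type(x)$ \cite[Theorem~7]{HS98}.
\item For each $n\ge0$ there is a finite spectrum $Y_n$ of type $n$ with $BP_*Y_n\cong BP_*/(v_0^{i_0},\ldots,v_{n-1}^{i_{n-1}})$ for some positive exponents, where $v_0=p$ \cite[Proposition~5.14]{HS98}. For $n\ge1$ it can be taken to be killed by a power of $p$.
\item If $x\in\Sp^c_{(p)}$ has type $n$ with $1\le n<\infty$, there is a map $v\colon\Sigma^rx\to x$, with $r>0$ even, which induces multiplication by a power of $v_n$ on $K(n)_*x$ \cite[Theorem~9 and Section~3]{HS98}.
\end{enumerate}
\end{Rec}

\begin{Rem}
For compact $F,G\in\cat F$, part~(a), Lemma~\ref{lem:monoidal} and Proposition~\ref{prop:product} give
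\begin{gather}
\tau_k(F\oplus G)=\min(\tau_kF,\tau_kG),\qquad\tau_k(F\circledast G)=\max(\tau_kF,\tau_kG),\label{eq:minmax}\\
\tau_k(F^{\otimes l})=\min_{\substack{k_1+\cdots+k_l=k\\k_i\ge1}}\ \max_i\,\tau_{k_i}(F),\label{eq:power}
\end{gather}
where an empty minimum is $\infty$.
\end{Rem}

\begin{Cons}\label{cons:iota}
Let $(\cat T,\otimes,\unit)$ be a compactly generated, presentably symmetric monoidal stable $\infty$-category whose compact and dualizable objects coincide. For compact $Z$, form the cofiber sequence
\[
Z^\vee\otimes Z\xrightarrow{\mathrm{ev}}\unit\xrightarrow{\iota_Z}M_Z,
\]
and let $T_Z$ be the colimit of $\unit\to M_Z\to M_Z^{\otimes2}\to\cdots$ along $\iota_Z$. Geometric functors preserve these constructions.
\end{Cons}

\begin{Lem}\label{lem:telescope}
The fiber of $\iota_Z^{\otimes N}$ lies in $\langle Z\rangle$ for all $N$. For compact $G\in\cat T$, the following are equivalent:
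\begin{enumerate}
\item $G\in\langle Z\rangle$;
\item $G\otimes T_Z=0$;
\item $G\otimes\iota_Z^{\otimes N}$ is null for some $N$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first claim holds because $\iota_Z^{\otimes N}$ is a composite of maps with fibers in $\langle Z\rangle$. By a triangle identity, $Z\otimes\mathrm{ev}$ is split surjective. Hence $Z\otimes\iota_Z$ is null and $Z\otimes T_Z=0$, so (a) implies (b). Compactness of $G$ shows that (b) implies (c). If (c) holds, then $G$ is a retract of the tensor product of $G$ with the fiber of $\iota_Z^{\otimes N}$, which gives~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:telescope}, $G\in\langle F\rangle$ if and only if $G\circledast T_F=0$. By Proposition~\ref{prop:category}, this can be tested with the geometric functors $\phi=(\partial_k-)_{(p)}$ to $\Sp_{(p)}$, where $k\le d$ and, in the integral case, $p$ runs over all primes. Now $\phi(G\circledast T_F)\simeq\phi(G)\otimes T_{\phi(F)}$, and by the same lemma this vanishes if and only if $\phi(G)\in\langle\phi(F)\rangle$. Recollection~\ref{rec:chromatic}(b) completes the proof.
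\end{proof}

\section{The blueshift inequality}

\subsection*{Sums of powers of \texorpdfstring{$p$}{p}}

\begin{Lem}\label{lem:arith}
Let $k,l\ge1$.
\begin{enumerate}
\item We have $\delta_p(k,l)\le1$ if and only if $k$ is a sum of $l$ powers of $p$.
\item If $\delta_p(k,l)\le2$, there is an $m$ such that $k$ is a sum of $m$ powers of $p$ and $m$ is a sum of $l$ powers of $p$.
\item If $k=k_1+\cdots+k_l$ with all $k_i\ge1$, then $\delta_p(k,l)\le\max_i\delta_p(k_i,1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Merging $p$ equal terms in a sum of powers of $p$ lowers the number of terms by $p-1$, and repeated merging ends at the base $p$ expansion. Conversely, repeated splitting leads from that expansion to $1+\cdots+1$. So the possible numbers of terms are $s_p(k),\,s_p(k)+(p-1),\,\ldots,\,k$.

(b) Choose $r\ge0$ with $p^r\le k-l+1<p^{r+1}$, and set $m=p^r+(l-1)$, a sum of $l$ powers of $p$. Since $p-1\mid k-l$, we have $k-m=t(p-1)$ for an integer $t$ with $0\le t<p^r\le m$. Then $k=t\cdot p+(m-t)\cdot1$.

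(c) If the maximum is $0$, every $k_i$ is $1$ and $k=l$. If it is $1$, every $k_i$ is a power of $p$ and (a) applies. If it is $2$, every $k_i$ is congruent to $1$ modulo $p-1$, so $p-1\mid k-l\ge0$.
\end{proof}

\subsection*{Inverting Euler classes}

\begin{Rec}[Morava $E$-theory]\label{rec:E}
Fix $n\ge0$ and let $E$ be Morava $E$-theory of height $n+1$. It is a complex oriented, Landweber exact commutative ring spectrum with $E_*=E_0[u^{\pm1}]$ and $|u|=2$. After rescaling the $v_i$ to degree zero, $E_0=\mathbb Z_p[[v_1,\ldots,v_n]]$ and $v_{n+1}$ is a unit. For $i\le n+1$, the $p$-series $[p](t)$ has lowest term $v_it^{p^i}$ modulo $(v_0,\ldots,v_{i-1})$. If $\Gamma$ is cyclic of order $p^a$, then
\[
E^*(B\Gamma)\cong E^*[[t]]/([p^a](t))
\]
is a finite free $E^*$-module. Here $t$ is the Euler class of a faithful character $\chi$, and $\chi^j$ has Euler class $[j](t)$. See \cite[Section~5]{HKR00}.
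\end{Rec}

\begin{Lem}\label{lem:euler}
Let $\Gamma$ be a cyclic $p$-group acting trivially on $E$, and let $\rho$ be a real representation of $\Gamma$ with $\rho^\Gamma=0$. Using the inclusion $S^0\to S^\rho$, form
\[
E_\rho\coloneqq\colim_r\,(E\otimes S^{r\rho})^{h\Gamma}.
\]
Let $x$ be a finite spectrum. If $\type(x)\ge n+2$, then $E\otimes x=0$. If $\type(x)=n$, then $E_\rho\otimes x\ne0$.
\end{Lem}

\begin{proof}
By Recollection~\ref{rec:chromatic}(b), it suffices to treat $x=Y_{n+2}$ and $x=Y_n$. We have $E_*Y_{n+2}=0$ because $v_{n+1}$ is a unit.

The representation $2\rho$ underlies $\rho\otimes\mathbb C$, which is a sum of nontrivial characters. The Thom isomorphism thus identifies $\pi_*E_\rho$ with $E^{-*}(B\Gamma)[e^{-1}]$, where $e$ is a product of classes $[j](t)$ with $0<j<|\Gamma|$. This is flat over $E_*$, so
\[
\pi_0(E_\rho\otimes Y_n)\cong E^0(B\Gamma)[e^{-1}]/(v_0^{i_0},\ldots,v_{n-1}^{i_{n-1}}).
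\]
We show that this ring is nonzero by mapping it to a field.

The ring $E_0/(v_0,\ldots,v_{n-1})$ is a complete discrete valuation ring with uniformizer $v_n$. Let $\Omega$ be an algebraic closure of its fraction field. The formal group law makes the set $\mathfrak m\subset\Omega$ of elements of positive valuation into a group. By Weierstrass preparation, for each $b\in\mathfrak m$ the equation $[p](t)=b$ has $p^{n+1}$ solutions in $\mathfrak m$, counted with multiplicity. When $b=0$, the solution $t=0$ has multiplicity only $p^n$. So $\mathfrak m$ is $p$-divisible and has an element of order $p$. It therefore has an element $z$ of order exactly $|\Gamma|$. Evaluation at $t=z$ is a ring map $E^0(B\Gamma)\to\Omega$ which kills $v_0,\ldots,v_{n-1}$ and does not kill $e$.
\end{proof}

\subsection*{Blueshift}

\begin{Prop}\label{prop:step}
If $F\in\cat F$ is compact and $k$ is a sum of $l$ powers of $p$, then $\tau_k(F)\le\tau_l(F)+1$.
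\end{Prop}

\begin{proof}
Suppose that $\tau_l(F)=n<\infty$ and $\tau_k(F)\ge n+2$, and let $E$ have height $n+1$. Write $k=k_1+\cdots+k_l$ with each $k_i$ a power of $p$. A permutation with cycle lengths $k_1,\ldots,k_l$ generates a cyclic $p$-group $\Gamma\le\Sigma_k$. The permutation representation splits as $\mathbb R^k=\mathbb R^l\oplus\rho$, with $\mathbb R^l$ trivial and $\rho^\Gamma=0$.

Let $R\in\cat F$ be the image of $E$ under the right adjoint of the geometric functor $\partial_k\colon\cat F\to\Sp^{B\Gamma}$. For compact $G$, duality and Lemma~\ref{lem:monoidal} give
\[
(R\circledast G)(y)\simeq\Hom\bigl(h(y^\vee)\circledast G^\vee,R\bigr)\simeq(E\otimes\partial_kG\otimes y^{\otimes k})^{h\Gamma},
\]
naturally in $y$. Since $E\otimes\partial_kF=0$ by Lemma~\ref{lem:euler}, we get $R\circledast F=0$, and hence $\partial_lR\otimes\partial_lF=0$.

Taking $G=\unit$ gives $R(y)\simeq(E\otimes y^{\otimes k})^{h\Gamma}$. Expand $(y_1\oplus\cdots\oplus y_l)^{\otimes k}$ as a sum indexed by the functions $[k]\to[l]$. The function sending the $i$-th cycle to $i$ is surjective and fixed by $\Gamma$. It therefore contributes a natural summand
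\[
(E\otimes y_1^{\otimes k_1}\otimes\cdots\otimes y_l^{\otimes k_l})^{h\Gamma}
\]
of $\cre_lR(y_1,\ldots,y_l)$. On spheres, the assembly map of $y\mapsto y^{\otimes k_i}$ is induced by the diagonal $S^1\to(S^1)^{\wedge k_i}$, and together these diagonals form the inclusion $S^{\mathbb R^l}\to S^{\mathbb R^l\oplus\rho}$. Linearizing, we find that $\partial_lR$ has the summand
\[
\colim_r\,\Sigma^{-rl}\bigl(E\otimes S^{r(\mathbb R^l\oplus\rho)}\bigr)^{h\Gamma}\simeq E_\rho.
\]
Thus $E_\rho\otimes\partial_lF=0$, contradicting Lemma~\ref{lem:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
There is nothing to prove if $\delta_p(k,l)$ is $0$ or $\infty$. Otherwise apply Proposition~\ref{prop:step} once or twice, using parts (a) and (b) of Lemma~\ref{lem:arith}.
\end{proof}

\section{Functors of prescribed type}\label{sec:realize}

We now construct functors whose higher derivatives have types as large as possible, given the type of the first derivative.

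\subsection*{A gap of size one}

\begin{Prop}\label{prop:W}
For each $n\ge0$ there is a compact $W_n\in\cat F$ with $\tau_1(W_n)=n$ and $\tau_k(W_n)\ge n+1$ for all $k\ge2$. Moreover, $\tau_k(W_0)=\infty$ whenever $p-1\nmid k-1$, and for $n\ge1$ the derivatives of $W_n$ vanish at all primes other than $p$.
\end{Prop}

\begin{proof}
For $n=0$, choose an integer $g\ge2$ which generates $(\mathbb Z/p)^\times$, and regard it as a self-map of $\bbS$. Put
\[
W_0\coloneqq\cof\bigl(h(g)-g\cdot\mathrm{id}\colon\unit\to\unit\bigr).
\]
By Lemma~\ref{lem:monoidal}, $\partial_kW_0$ is the cofiber of $g^k-g$ on $\bbS$. This integer is zero for $k=1$, nonzero for $k\ge2$, and prime to $p$ if $p-1\nmid k-1$.

For $n\ge1$, take $x=Y_n$ and $v\colon\Sigma^rx\to x$ as in Recollection~\ref{rec:chromatic}. Put
\[
W_n\coloneqq\cof\bigl(v\otimes1-1\otimes h\{v\}\colon\Sigma^r(x\otimes h(x))\to x\otimes h(x)\bigr).
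\]
Its derivatives are built from $x$, so they have type at least $n$ and vanish at the other primes. We compute them with Proposition~\ref{prop:assembly}(a). On $\partial_1$ the map is $v\otimes1-1\otimes v$. By the K\"unneth formula this is zero on $K(n)_*(x\otimes x)\ne0$, so $\tau_1(W_n)=n$. On $\partial_k$ with $k\ge2$ the map is $v\otimes1$. This is a $K(n)$-equivalence, so $\tau_k(W_n)\ge n+1$.
\end{proof}

\subsection*{A gap of size two}

\begin{Prop}\label{prop:V}
Let $n\ge0$ and suppose that $k$ is not a power of $p$. There is a compact $V_{n,k}\in\cat F$ with $\tau_1(V_{n,k})\le n$ and $\tau_k(V_{n,k})\ge n+2$.
\end{Prop}

\begin{proof}
By Remark~\ref{rem:lift} we may work in $\cat E=\Exc{k}(\Sp^c,\Sp_{(p)})$. We use the same names for objects of $\cat F$ and their images in $\cat E$. Put $W=W_n$. It suffices to find a map $\psi\colon W\to W'$ of compact objects such that $\partial_1\psi$ is null and $\partial_k\psi$ is a $K(n+1)$-equivalence. Indeed, $\partial_1\cof(\psi)$ then has the summand $\Sigma\partial_1W$ of type $n$, while $\partial_k\cof(\psi)$ is $K(n+1)$-acyclic.

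Write $P=P_{k-1}$ and $D=D_k$, so that every $G\in\cat E$ sits in a natural exact triangle
\[
DG\to G\xrightarrow{\ \pi\ }PG\xrightarrow{\ \beta\ }\Sigma DG.
\]
Let $a\colon\Sigma h(\bbS^{-1})\to\unit$ be the assembly map. By Proposition~\ref{prop:assembly}, $\partial_1a$ is an equivalence and $\partial_ka$ is equivariantly null. Then $\partial_k(a\circledast G)\simeq\partial_ka\otimes\partial_kG$ is equivariantly null as well, so $D(a\circledast G)=0$ by \eqref{eq:layer}. Naturality of $\beta$ gives
\begin{equation}\label{eq:beta}
\beta\circ P(a\circledast G)=0\qquad\text{for every }G\in\cat E.
\end{equation}

\emph{Step 1: a $K(n+1)$-equivalence on $\partial_k$ which is divisible by $a$ below degree $k$.}
Consider the compact objects
\[
C\coloneqq\cof(a)\circledast W\qquad\text{and}\qquad Z\coloneqq\bigoplus_{l=1}^{k-1}W_{n+1}^{\otimes l},
\]
where the pointwise powers are formed in $\cat F$. We have $\partial_1C=0$, and hence $\tau_l(C)\ge n+1$ for all $l\le k$. By \eqref{eq:minmax} and \eqref{eq:power}, we have $\tau_l(Z)=n+1$ for $l<k$ and $\tau_k(Z)\ge n+2$.

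Theorem~\ref{thm:A} shows that $PC\in\langle PZ\rangle$ among $(k-1)$-excisive functors. Since $P$ is a geometric functor to that category, Lemma~\ref{lem:telescope} provides an $N$ such that the map $\iota=\iota_Z^{\circledast N}\colon\unit\to M_Z^{\circledast N}$ satisfies $P(C\circledast\iota)=0$. Define
\[
j\coloneqq W\circledast\iota\colon W\to W'\coloneqq W\circledast M_Z^{\circledast N}.
\]
The fiber of $j$ lies in $\langle Z\rangle$, so $\partial_kj$ is a $K(n+1)$-equivalence. The composite $W\to W'\to\cof(a)\circledast W'$ factors through $C\circledast\iota$, so $P$ sends it to zero. Hence $Pj$ factors through $P(a\circledast W')$.

\emph{Step 2: removing the lower derivatives.}
By Step~1 and \eqref{eq:beta}, we have $\beta\circ Pj=0$. So there is a map $s\colon PW\to W'$ with $\pi\circ s=Pj$. Set
\[
\psi\coloneqq j-s\circ\pi\colon W\to W'.
\]
Since $\partial_kPW=0$, we have $\partial_k\psi=\partial_kj$. On the other hand, $\pi\circ\psi=\pi\circ j-Pj\circ\pi=0$. As $k\ge2$, the map $\partial_1\pi$ is an equivalence, and therefore $\partial_1\psi=0$.
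\end{proof}

\subsection*{Pointwise powers}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $F_n$ be the Day convolution of $W_0$, of $W_n$, and of the $V_{n,k}$ for those $k\le d$ which are not powers of $p$. By \eqref{eq:minmax} we have $\tau_1(F_n)=n$. For $2\le k\le d$, the type $\tau_k(F_n)$ is at least $n+1$, is at least $n+2$ if $k$ is not a power of $p$, and is infinite if $p-1\nmid k-1$. Thus $\tau_k(F_n)\ge n+\delta_p(k,1)$ for all $k\le d$. Now \eqref{eq:power} and Lemma~\ref{lem:arith}(c) give
\[
\tau_k(F_n^{\otimes l})\ge n+\min_{k_1+\cdots+k_l=k}\ \max_i\,\delta_p(k_i,1)\ge n+\delta_p(k,l),
\]
and \eqref{eq:power} also gives $\tau_l(F_n^{\otimes l})=\tau_1(F_n)=n$. For $n\ge1$, vanishing at the other primes passes from $W_n$ to $F_n^{\otimes l}$ by \eqref{eq:minmax} and \eqref{eq:power} at those primes.
\end{proof}

\part{The spectrum of excisive functors}

\section{The classification of tt-ideals}

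\subsection*{The \texorpdfstring{$p$}{p}-local classification}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:A}, we have $\langle F\rangle=\langle G\rangle$ if and only if $\tau_k(F)=\tau_k(G)$ for all $k\le d$. By Theorem~\ref{thm:B} and Remark~\ref{rem:lift}, the types of a compact object satisfy the stated inequalities. Conversely, let $f$ satisfy them, and put
\[
F\coloneqq\bigoplus_{l\,:\,f(l)<\infty}F_{f(l)}^{\otimes l}.
\]
This is compact by Proposition~\ref{prop:product}. For $k\le d$, Theorem~\ref{thm:C} gives
\[
\tau_k(F)\ge\min_l\bigl(f(l)+\delta_p(k,l)\bigr)\ge f(k).
\]
If $f(k)<\infty$, the summand with $l=k$ gives $\tau_k(F)\le f(k)$. So $(P_dF)_{(p)}$ realizes~$f$.
\end{proof}

\subsection*{The integral classification}

From now on the prime varies over the set $\mathbb P$ of all primes, and we write $\tau_{k,p}$ and $F_{n,p}$ to display it. We view compact objects of $\cat F$ in $\Exc{d}(\Sp^c,\Sp)^c$ through $P_d$.

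\begin{Def}
Following \cite{ABHS}, call $f\colon[d]\times\mathbb P\to\Ninf$ \emph{admissible} if $f(k,p)\le f(l,p)+\delta_p(k,l)$ for all $k,l,p$, and if for each $k$ the value $f(k,p)$ is zero either for all $p$ or for none.
\end{Def}

\begin{Thm}\label{thm:integral}
The admissible functions are in bijection with the tt-ideals of $\Exc{d}(\Sp^c,\Sp)^c$, through
\[
f\longmapsto\cat I_f\coloneqq\{\,G\mid\tau_{k,p}(G)\ge f(k,p)\text{ for all }k\in[d]\text{ and }p\in\mathbb P\,\}.
\]
\end{Thm}

\begin{proof}
Given a tt-ideal $\cat I$, let $f(k,p)=\min_{F\in\cat I}\tau_{k,p}(F)$. This is admissible by Theorem~\ref{thm:B} and Remark~\ref{rem:lift}, and because type zero means nonzero rational homology at every prime. Clearly $\cat I\subseteq\cat I_f$. Let $G\in\cat I_f$ and $k\in[d]$. For each $p$, some $F\in\cat I$ has $\tau_{k,p}(F)\le\tau_{k,p}(G)$. If $\partial_kG$ is rationally nonzero, a single $F$ serves for all $p$. Otherwise $\partial_kG$ is a finite torsion spectrum, and $F=0$ serves for all but finitely many $p$. The sum of these finitely many objects, over all $k$, is an $F\in\cat I$ with $G\in\langle F\rangle$ by Theorem~\ref{thm:A}. Hence $\cat I=\cat I_f$.

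It remains to recover an admissible $f$ from $\cat I_f$. Given $l$ and $p$ with $n=f(l,p)<\infty$, we need $G\in\cat I_f$ with $\tau_{l,p}(G)=n$. If $n\ge1$, take $G=F_{n,p}^{\otimes l}$. If $n=0$, then $f(l,q)=0$ for all primes $q$. The spectra $\partial_k(F_{0,p}^{\otimes l})$ with $k\in[d]\setminus\{l\}$ are finite and torsion, so they vanish outside a finite set $Q\ni p$ of primes. Let $G$ be the Day convolution of the $F_{0,q}^{\otimes l}$ for $q\in Q$. Then $\partial_lG$ is rationally nonzero, and $\tau_{k,q}(G)\ge\delta_q(k,l)\ge f(k,q)$ for all $k\in[d]$ and all primes $q$.
\end{proof}

\subsection*{The Balmer spectrum}

\begin{Rec}\label{rec:spc}
The spectrum $\Spc(\cat K)$ is the set of prime tt-ideals of $\cat K$, with the sets $\{\cat P\mid x\notin\cat P\}$ as a basis of closed subsets. It is contravariantly functorial in $\cat K$, and the closure of a point $\cat P$ consists of the primes contained in $\cat P$ \cite{Bal05}. The primes of $\Sp^c$ are the ideals $\cat C_{p,h}$ of spectra of type at least $h$ at $p$, for $1\le h\le\infty$. Every closed subset of $\Spc(\Sp^c)$ is the closure of a finite set \cite[Corollary~9.5]{Bal10}.
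\end{Rec}

\begin{Cor}\label{cor:spc}
The primes of $\Exc{d}(\Sp^c,\Sp)^c$ are the ideals $\cat P(k,p,h)\coloneqq\partial_k^{-1}(\cat C_{p,h})$ with $k\in[d]$, $p\in\mathbb P$ and $1\le h\le\infty$. The closed subsets of the spectrum are the closures of finite sets. We have $\cat P(k,p,h')\subseteq\cat P(l,q,h)$ if and only if
\begin{enumerate}
\item $p-1\mid k-l\ge0$;
\item $h'\ge h+\delta_p(k,l)$; and
\item $h=1$ or $p=q$.
\end{enumerate}
In particular, the only coincidences among these primes are $\cat P(k,p,1)=\cat P(k,q,1)$.
\end{Cor}

\begin{proof}
Each $\cat P(k,p,h)$ is prime because $\partial_k$ is monoidal. By Theorem~\ref{thm:integral}, any prime $\cat P$ has the form $\bigcap_{k\le d}\partial_k^{-1}(\cat C_k)$ for tt-ideals $\cat C_k\subseteq\Sp^c$. Being prime, it equals one of the $\partial_k^{-1}(\cat C_k)$. Then $\cat C_k$ is the preimage of $\cat P$ under $x\mapsto x\otimes\unit$, so it is prime, and $\cat P$ has the stated form. The spectrum is thus covered by $d$ continuous images of $\Spc(\Sp^c)$, and the claim about closed subsets follows from Recollection~\ref{rec:spc}.

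If (c) fails, then $\bbS/q\otimes\unit$ lies in $\cat P(k,p,h')$ and not in $\cat P(l,q,h)$. If (c) holds, we may assume $q=p$, since $\cat C_{q,1}$ is independent of $q$. Conditions (a) and (b) then give the inclusion by Theorem~\ref{thm:B}. Conversely, assume the inclusion and let $0\le n<h$. The functor $F_{n,p}^{\otimes l}$ is not in $\cat P(l,p,h)$, so it is not in $\cat P(k,p,h')$. By Theorem~\ref{thm:C},
\[
n+\delta_p(k,l)\le\tau_{k,p}(F_{n,p}^{\otimes l})<h'.
\]
As this holds for every $n<h$, we obtain (a) and (b).
\end{proof}

\end{document}
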